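# A short proof of the Mao–Wang bound on the rate of uniform ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Wang proved that the rate $\kappa$ of uniform ergodicity of a Markov process satisfies $\kappa\ge\min\{\lambda,1/M_H\}$. Here $\lambda$ is the rate of exponential ergodicity, $H$ is a set on which that convergence is uniform, and $M_H$ is the supremum of the mean hitting time of $H$. We prove their theorem in full from one elementary identity and the strong Markov property. The proof uses only the mean of the hitting time, with no estimate of its higher moments or its tail.

## 1. The theorem

We work in the setting of [MW]. Let $X$ be a non-explosive, right-continuous strong Markov process on a locally compact Polish space $E$, with transition function $P_t$ and stationary probability measure $\pi$. Write $\|\mu\|=\sup_{|g|\le1}|\mu(g)|$ for the total variation norm.

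The process is *exponentially ergodic* if, for some $\varepsilon>0$ and some finite function $C$,

$$
\|P_t(x,\cdot)-\pi\|\le C(x)\,e^{-\varepsilon t}\qquad(x\in E,\ t\ge0). \tag{1}
$$

Let $\lambda\in(0,\infty]$ be the supremum of such $\varepsilon$. The rate of uniform ergodicity is

$$
\kappa=-\lim_{t\to\infty}\frac1t\log\,\sup_{x\in E}\|P_t(x,\cdot)-\pi\|.
$$

If $0<\varepsilon<\kappa$, then (1) holds with $C$ constant. Hence $\kappa\le\lambda$.

For a closed set $H$, put

$$
\tau=\inf\{t\ge0:X_t\in H\},\qquad M_H=\sup_{x\in E}\mathbb E_x\tau,
$$

with the convention $1/0=\infty$. As in [MW], $\tau$ is a stopping time, and $X_\tau\in H$ on $\{\tau<\infty\}$ by right-continuity.

**Theorem (Mao–Wang).** *Let $X$ be exponentially ergodic, and let $H$ be a closed set with $M_H<\infty$. Suppose that for every $\varepsilon\in(0,\lambda)$, (1) holds with some function $C$ that is bounded on $H$. Then*

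$$
\kappa\ge\min\{\lambda,\,1/M_H\}>0.
$$

*In particular:*

- **(R1)** *if $\lambda\le1/M_H$, then $\kappa=\lambda$;*
- **(R2)** *if $\lambda\ge1/M_H$, then $\kappa\ge1/M_H$.*

In [MW] the set $H$ is also assumed bounded. This is not needed.

### Previous work

Mao [M1, M2] bounded $\kappa$ by coupling, which gives hitting-time bounds for stochastically monotone processes. In [M3] he combined hitting times with the spectral gap for reversible chains. Mao and Zhang [MZ] proved $\kappa=\lambda$ for uniformly ergodic birth–death processes.

The general theorem is the main result of [MW], and the proof in [MW, §2] is the only earlier one I know. It has four steps:

1. A first-entrance decomposition gives a convolution inequality for $\|P_t(x,\cdot)-\pi\|$.
2. Integration by parts expresses the convolution through the tail of $\tau$.
3. The bounds $\mathbb E_x\tau^n\le n!\,M_H^n$ are quoted from [CZ, Lemma 3.7] and summed. This gives an exponential moment (Khas'minskii's lemma [K]), and then an exponential tail.
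4. The resulting integral is evaluated, and two separate exponents are sent to $\lambda$ and $1/M_H$.

### What is new

The contribution of this note is a proof that uses none of these four steps. Let $K$ be the supremum, over a finite time interval, of the error multiplied by $e^{\varepsilon t}$. We show directly that $K\le B+\varepsilon M_HK$ for a constant $B$, and solve for $K$.

The only tool is the strong Markov property in its usual form. For a bounded Borel function $h$ and a stopping time $S\le t$,

$$
\mathbb E_x[h(X_t)\mid\mathscr F_S]=P_{t-S}h(X_S). \tag{2}
$$

Indeed, given $\mathscr F_S$, the path after $S$ has law $\mathbb P_{X_S}$ and the remaining time $t-S$ is known. Right-continuity supplies the joint measurability in time and path.

## 2. Proof of the theorem

Fix $0<\varepsilon<\min\{\lambda,1/M_H\}$. Take $C$ as in the hypothesis, and set $B=\max\{2,\sup_HC\}$. For a Borel function $g$ with $|g|\le1$, put

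$$
h=g-\pi(g),\qquad u(t,x)=e^{\varepsilon t}P_th(x).
$$

By (1) and the bound $|h|\le2$,

$$
|u(t,x)|\le B\qquad\text{whenever }x\in H\text{ or }t=0. \tag{3}
$$

Fix $T<\infty$, and let $K$ be the supremum of $|u|$ on $[0,T]\times E$. Then $K\le2e^{\varepsilon T}<\infty$.

Let $t\le T$ and $\sigma=\tau\wedge t$. Integrating $\varepsilon e^{\varepsilon(t-s)}$ over $0\le s\le\sigma$ gives

$$
e^{\varepsilon t}=e^{\varepsilon(t-\sigma)}+\varepsilon\int_0^t\mathbf 1_{\{s<\tau\}}\,e^{\varepsilon(t-s)}\,ds. \tag{4}
$$

Multiply by $h(X_t)$, take expectations, and use Fubini's theorem (the integrand is bounded). Apply (2) with $S=\sigma$ in the first term on the right, and with $S=s$ in the second. Since $\{s<\tau\}\in\mathscr F_s$, we obtain

$$
u(t,x)=\mathbb E_x\,u(t-\sigma,X_\sigma)+\varepsilon\int_0^t\mathbb E_x\big[\mathbf 1_{\{s<\tau\}}\,u(t-s,X_s)\big]\,ds. \tag{5}
$$

Either $X_\sigma\in H$ or $t-\sigma=0$, so (3) applies to the first term. Therefore

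$$
|u(t,x)|\le B+\varepsilon K\int_0^\infty\mathbb P_x(\tau>s)\,ds\le B+\varepsilon M_HK.
$$

Taking the supremum over $[0,T]\times E$ gives $K\le B+\varepsilon M_HK$. Since $K<\infty$ and $\varepsilon M_H<1$, we get $K\le B/(1-\varepsilon M_H)$. This bound depends on neither $T$ nor $g$, so

$$
\sup_{x\in E}\|P_t(x,\cdot)-\pi\|\le\frac{B}{1-\varepsilon M_H}\,e^{-\varepsilon t}\qquad(t\ge0). \tag{6}
$$

Thus $\kappa\ge\varepsilon$. Letting $\varepsilon\uparrow\min\{\lambda,1/M_H\}$ proves the inequality and (R2). Together with $\kappa\le\lambda$, it proves (R1). $\qquad\blacksquare$

## 3. Remarks

The proof above does not depend on this section.

**One rate at a time.** The proof of (6) uses (1) only on $H$ and only for the chosen $\varepsilon$. Also, (1) remains true when $\varepsilon$ is decreased. So whenever (1) holds for some $\varepsilon$ with $C$ bounded on $H$, we have $\kappa\ge\min\{\varepsilon,1/M_H\}$. This covers the reading of the hypothesis of [MW] in which $H$ varies with $\varepsilon$.

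**Origin of the idea.** Formally, $u$ solves $\partial_tu=Lu+\varepsilon u$, where $L$ is the generator, and (5) is Dynkin's formula for this equation. Deriving (5) from (4) avoids any question about the domain of $L$.

Absorbing a small zeroth-order term into a supremum is a classical device for the maximum principle [GT, §3.3]. It gives the standard proof of the Donsker–Varadhan inequality [DV], which bounds the principal Dirichlet eigenvalue below by the reciprocal of the largest mean exit time; see [LS, §1]. Here the device is applied to $e^{\varepsilon t}P_th$ in place of an eigenfunction.

**Comparison with Khas'minskii's lemma.** One can also streamline the route of [MW]. Conditioning at $\sigma$ gives $|u(t,x)|\le B\,\mathbb E_xe^{\varepsilon\tau}$, and Khas'minskii's lemma then yields (6) with the same constant. That route still needs a second argument to prove the lemma, which is where the threshold $1/M_H$ arises. The lemma relies on the identity $\tau=s+\tau\circ\theta_s$ on $\{s<\tau\}$, where $\theta_s$ is the time shift.

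The proof in §2 never uses this identity. It applies word for word to any stopping time with uniformly bounded mean and $X_\tau\in H$, even one with no exponential moment.

**Discrete time.** For a Markov chain, replace (4) by the telescoping sum

$$
e^{\varepsilon n}=e^{\varepsilon(n-\sigma)}+(1-e^{-\varepsilon})\sum_{k=0}^{n-1}\mathbf 1_{\{k<\tau\}}\,e^{\varepsilon(n-k)},\qquad\sigma=\tau\wedge n.
$$

The same proof gives (6) with $(1-e^{-\varepsilon})M_H$ in place of $\varepsilon M_H$, provided this number is less than $1$. If $H\ne E$, then $M_H\ge1$, and we obtain

$$
\kappa\ge\min\{\lambda,\,-\log(1-1/M_H)\}\ge\min\{\lambda,\,1/M_H\}.
$$

**The bound is sharp.** For any $a,b\in(0,\infty)$, the following process has $\lambda=a$, $M_H=1/b$ and $\kappa=\min\{a,b\}$.

Let $Y_t=(y-t)^+\mathbf 1_{\{t<\xi\}}$, where $y\ge0$ and $\xi$ is exponential with rate $b$. Let $Z$ be an independent chain on $\{-1,1\}$ that changes sign at rate $a/2$. Take $X=(Y,Z)$, let $H=\{0\}\times\{-1,1\}$, and let $\pi$ be uniform on $H$. Then $\tau=y\wedge\xi$, so $M_H=1/b$.

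The distance between two product probability measures lies between the maximum and the sum of the distances between their factors. Hence

$$
\max\{e^{-at},\,2e^{-bt}\mathbf 1_{\{t<y\}}\}\le\|P_t((y,z),\cdot)-\pi\|\le e^{-at}+2e^{-bt}\mathbf 1_{\{t<y\}}.
$$

It follows that $\lambda=a$, and that (1) holds at rate $a$ with $C(y,z)=1+2e^{ay}$, which is bounded on $H$. Taking the supremum over $y$ gives $\kappa=\min\{a,b\}$.
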